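\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ssum}{\sideset{}{^*}\sum}

\title{Tail Kernels and the Growth Rate of a Population with Rare Migration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a population that lives on finitely many sites in a random environment and migrates at a small rate $\eps$. Its growth rate is the top Lyapunov exponent of a product of nearly diagonal random matrices. When one site is best on average, Steinsaltz and Tuljapurkar bounded the gain from migration between two powers of $\eps$. We find the exact power $p$ for every migration network, with no Gaussian assumption, and also for sites with stage structure. For unstructured sites, under mild non-degeneracy conditions, we prove that the gain is asymptotic to $C\eps^p(\log 1/\eps)^q$. The integer $q$ is read off the network, and $C$ is given in terms of tail chains. This determines when rare but costly migration is favoured.
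\end{abstract}

\maketitle

\section{Overview}

Suppose a population is divided among sites $0,1,\dots,d$ whose growth factors fluctuate at random. If the sites are isolated, the long-run growth rate is that of the site with the largest mean logarithmic growth factor, say site $0$. Migration can improve on this, because it lets the population exploit runs of good years elsewhere; see \cite{ERSS} for background. With migration at rate $\eps$, the growth rate is the top Lyapunov exponent of a product of random matrices that are diagonal at $\eps=0$. It is typically singular there.

Steinsaltz and Tuljapurkar studied the size of the gain in \cite{ST15,ST18a,ST18b}. When several sites tie for best, they showed that it is generically of order $1/\log(1/\eps)$. When the best site is unique and the logarithmic growth factors have Gaussian-like tails, they obtained upper and lower bounds by powers of $\eps$, in terms of the differences in growth rates and the distances between sites. The exact power was left undetermined. It matters because the cost of migrating is of order $\eps$.

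Sharper results are available for two sites, where the matrices are transfer matrices of the random field Ising chain. Let $Z$ be the ratio of the two growth factors, and suppose $\E Z^\alpha=1$ with $\alpha<1$. Derrida and Hilhorst \cite{DH} predicted a gain asymptotic to $C\eps^{2\alpha}$. Genovese, Giacomin and Greenblatt \cite{GGG} proved this, with a power-saving remainder, when $Z$ has a smooth, compactly supported density. Havret \cite{Havret} studied $\alpha\ge1$. For general networks we know of no result that goes beyond the bounds of Steinsaltz and Tuljapurkar.

Here we settle the problem for every network. Let $Z(j)$ be the growth factor at site $j$ divided by that at site $0$. Let $\theta_j$ be the positive root of $\E Z(j)^s=1$, capped at $1$, and let $\kappa_j$ be the length of the shortest round trip from $0$ through $j$. We show that the exact power is
\[
p=\min_{j\ge1}\kappa_j\theta_j ,
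\]
and that, under non-degeneracy conditions, the gain is asymptotic to $C\eps^p(\log1/\eps)^q$. The logarithms appear when an optimal round trip passes through several sites with the same root.

Our formula for $C$ has a parallel in the approach of Resnick and Zeber \cite{RZ} to conditional extremes. They describe the response to an extreme variable by a scale-equivariant transition kernel, and obtain the limit measure by integrating that kernel against a Pareto measure. In our problem the extreme variable is the size of a colony relative to the population at site $0$. Each transfer of such a colony to another site acts through a kernel of this kind. Composing these kernels along a round trip gives the amplitude $C$.

Some ingredients are borrowed. The decomposition into excursions and the mechanism behind the lower bound on the gain come from \cite{ST18a}. The use of renewal theory, and the form of our transfer constants as differences of moments, follow Kesten \cite{Kesten} and Goldie \cite{Goldie}. Tail chains under a tilted law appear in \cite{Segers}. Logarithmic factors caused by equal tail indices are known for bivariate triangular recursions \cite{DZ,DM}.

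Section \ref{sec:back} sets up the model and proves two general estimates. Section \ref{sec:exp} finds the power and Section \ref{sec:exact} the exact asymptotics. Section \ref{sec:ST} adds a cost of migration, and Section \ref{sec:stage} allows stage structure.

Throughout, $L=\log(1/\eps)$, $\varphi(x)=\log(1+x)$, and $\|\cdot\|$ is the sum of the entries of a nonnegative matrix. We often use $\varphi(x)\le x^s/s$ for $0<s\le1$. The letter $K$ denotes constants that do not depend on $\eps$ and may change from line to line.

\section{Background}\label{sec:back}

We first write the growth rate as a sum over families of excursions. We then give the two estimates used to evaluate that sum.

\subsection{The Model}

Let $(Z_t,A_t)_{t\in\mathbb Z}$ be independent copies of $(Z,A)$, where $Z$ is a nonnegative vector and $A$ a nonnegative matrix, both indexed by $\{0,\dots,d\}$. The entries of $(Z,A)$ may be dependent in any way. Fix \emph{costs} $k(i,j)>0$ and put
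\begin{equation}\label{eq:M}
M_t(i,j)=Z_t(i)\mathbf 1_{\{i=j\}}+\eps^{k(i,j)}A_t(i,j),\qquad
\Lambda(\eps)=\lim_{N\to\infty}\frac1N\E\log\|M_1\cdots M_N\| .
\end{equation}
In the migration model all costs equal $1$. We assume:
\begin{itemize}
\item $Z(0)=1$ and $A(0,0)=0$, so growth is measured relative to site $0$;
\item $\E\log Z(j)\in[-\infty,0)$ for $j\ge1$;
\item all entries of $Z$ and $A$ have a finite moment of some order $s_0>1$.
\end{itemize}
Then $\Lambda(0)=0$, and $\Lambda(\eps)$ is the gain from migration.

Let $j\ge1$. If $\E Z(j)\ge1$, let $\alpha_j\in(0,1]$ be the unique positive root of $\E Z(j)^s=1$, and put $m_j=\E[Z(j)^{\alpha_j}\log Z(j)]\in(0,\infty)$. Otherwise put $\alpha_j=\infty$. Set $\theta_j=\alpha_j\wedge1$. By Jensen's inequality,
\begin{equation}\label{eq:sub}
\E Z(j)^s<1\qquad\text{whenever } 0<s\le1 \text{ and } s<\alpha_j .
\end{equation}

Call $(i,j)$ an \emph{edge} if $\P[A(i,j)>0]>0$. A \emph{route} is a walk along edges that starts and ends at $0$ and avoids $0$ in between. We assume that at least one route exists. Write $k(\gamma)$ for the total cost of a route $\gamma$, and $\kappa_j\le\infty$ for the least cost of a route through $j$.

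An entry of $M_1\cdots M_N$ is a sum of weights of trajectories. At step $t$ a trajectory either \emph{stays} at its site $j$, with factor $Z_t(j)$, or \emph{jumps} along an edge $(i,j)$, with factor $\eps^{k(i,j)}A_t(i,j)$. An \emph{excursion} $e$ is a trajectory that begins with a jump out of $0$ and ends with its first jump into $0$. It is determined by its route, its first step, and the number of stays at each interior position of the route. Let $w(e)$ be its weight and $I(e)$ its interval of steps. Stays at $0$ have factor $1$, so
\begin{equation}\label{eq:gas}
\cZ_N:=(M_1\cdots M_N)(0,0)=\sum_{\mathcal F}\prod_{e\in\mathcal F}w(e),
\end{equation}
where $\mathcal F$ runs over the families of excursions with disjoint intervals in $[1,N]$, including the empty family.

Put $s_1=\frac12\min_j\theta_j$ and $k_1=\min k(i,j)$. Consider the trajectories with a given initial time, or a given final time, that make $v$ jumps and never stay at $0$. Summing geometric series with the help of \eqref{eq:sub} gives
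\begin{equation}\label{eq:long}
\sum\E\, w^{s_1}\le K\,(K\eps^{s_1k_1})^{v},
\end{equation}
where the sum is over these trajectories and $K$ does not depend on $v$.

\begin{lem}\label{lem:00}
For small $\eps$, $\Lambda(\eps)=\lim_N N^{-1}\E\log\cZ_N=\sup_N N^{-1}\E\log\cZ_N$.
\end{lem}

\begin{proof}
The second equality is superadditivity. For the first, split each trajectory at its first and last visits to $0$. This gives
\[
\cZ_N\le\|M_1\cdots M_N\|\le(1+V_N)\,\cZ_N\,(1+V_N').
\]
Here $V_N$ is the total weight of the trajectories that start away from $0$ and are stopped on reaching $0$ or at time $N$. Likewise $V_N'$ is the total weight of those that leave $0$ and have not returned by time $N$. By \eqref{eq:long}, $\E V_N^{s_1}$ and $\E (V_N')^{s_1}$ are bounded in $N$ when $\eps$ is small.
\end{proof}

\subsection{Hard-Core Sums}

For $x,y\ge0$ define
\[
\psi(x,y)=\varphi(x)+\varphi(y)-\varphi(x+y)=\varphi\Big(\frac{xy}{1+x+y}\Big),\qquad \chi(x)=\varphi(x\wedge x^2).
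\]
In each variable, $\psi$ is concave and vanishes at $0$, so it is subadditive in each variable. Since $\psi(x,y)\le\varphi(x\wedge y\wedge xy)$, we also have
\begin{equation}\label{eq:psi}
\psi(x,y)\le\chi(\sqrt{xy}),\qquad \psi(x,y)\le \frac{x^sy^{s'}}{1\wedge(s+s')}\quad\text{for } s,s'\in(0,1].
\end{equation}
The next lemma is a standard consequence of the Harris inequality \cite{Harris}, which says that decreasing events are positively correlated under a product measure.

\begin{lem}\label{lem:harris}
Give the vertices of a finite graph weights $x_g\ge0$. Let $\cZ$ be the sum of $\prod_{g\in S}x_g$ over the vertex sets $S$ that contain no adjacent pair. Then
\[
\log\cZ\ge\sum_g\varphi(x_g)-\sum_{\{g,g'\}\text{ adjacent}}\psi(x_g,x_{g'}).
\]
\end{lem}

\begin{proof}
Occupy each vertex $g$ independently with probability $x_g/(1+x_g)$. Then $\cZ/\prod_g(1+x_g)$ is the probability that no adjacent pair is occupied. For a single pair, this is a decreasing event of probability $e^{-\psi(x_g,x_{g'})}$. Apply the Harris inequality.
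\end{proof}

\subsection{Scale Kernels and Pareto Measures}

A scale-equivariant kernel sends a state $x$ to the law of $x\Xi$, for some random $\Xi\ge0$. Integrating such a kernel against the Pareto measure $x^{-\theta-1}dx$ multiplies that measure by $\E\Xi^\theta$; see \cite[Section 3.1]{RZ} for $\theta=1$. We need a version in which the Pareto measure is produced by $r$ successive random products. Put
\[
\omega(\theta)=\int_0^\infty\varphi(x)\,x^{-\theta-1}dx=\frac{\pi}{\theta\sin\pi\theta}\quad(0<\theta<1),\qquad \omega(1)=1 .
\]

\begin{lem}\label{lem:ren}
Let $\theta\in(0,1]$, $\eta\in(0,1)$ and $r\ge1$. For $i\le r$ let $Y_i\ge0$ satisfy $\E Y_i^\theta=1$ and $\mu_i:=\E[Y_i^\theta\log Y_i]\in(0,\infty)$. Let $\Pi_i(n)$ be a product of $n$ independent copies of $Y_i$, and let $\Xi\ge0$, with $\Xi,\Pi_1,\dots,\Pi_r$ independent. Suppose $[\Xi]:=\E\Xi^{(1-\eta)\theta}+\E\Xi^{(1+\eta)\theta}<\infty$. Define
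\[
G_f(u)=\sum_{n_1,\dots,n_r\ge0}\E f\big(u\,\Xi\,\Pi_1(n_1)\cdots\Pi_r(n_r)\big),
\]
and let $a=r-1$ if $\theta<1$ and $a=r$ if $\theta=1$. Then for $0<u\le1/e$,
\begin{equation}\label{eq:renb}
G_\varphi(u)\le K[\Xi]\,u^\theta|\log u|^{a},\qquad G_\chi(u)\le K[\Xi]\,u^\theta|\log u|^{r-1},
\end{equation}
where $K$ does not depend on $\Xi$. If $\theta=1$, or if $Y_1>0$ and $\log Y_1$ is non-arithmetic, then
\begin{equation}\label{eq:renl}
\lim_{u\downarrow0}\frac{G_\varphi(u)}{u^\theta|\log u|^a}=\frac{\omega(\theta)\,\E\Xi^\theta}{a!\,\mu_1\cdots\mu_r}.
\end{equation}
\end{lem}

\begin{proof}
The measure $U_i(dx)=\sum_n\E[\Pi_i(n)^\theta;\log\Pi_i(n)\in dx]$ is the renewal measure of a random walk with mean $\mu_i$. Hence $U_i[x,x+1]\le K$ for all $x$, and $U_i[0,x]\sim x/\mu_i$ as $x\to\infty$ \cite[Chapter XI]{Feller}. Since $\E Y_i^{\theta/2}<1$, we also have $U_i[x,x+1]\le Ke^{\theta x/2}$. Put $H_0(y)=e^{\theta y}f(e^{-y})$ and $H_i(y)=\int H_{i-1}(y-x)U_i(dx)$. Then
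\begin{equation}\label{eq:mix}
G_f(u)=u^\theta\,\E\big[\Xi^\theta H_r(-\log(u\Xi));\ \Xi>0\big].
\end{equation}

Say that $H\ge0$ has \emph{degree} $b\ge0$ if $H(y)\le K(1+y)^b$ for $y\ge0$ and $H$ decays exponentially at $-\infty$. By the two bounds on $U_i$, convolution with $U_i$ takes degree $b$ to degree $b+1$. It takes a bounded function with exponential decay at both ends to degree $0$. Suppose $H$ has degree $b$ and $H(y)\sim cy^b$ at $+\infty$. The regions $x<0$ and $x>y$ contribute $O(y^b)$ to $(H*U_i)(y)$, and $U_i[0,x]\sim x/\mu_i$, so
\begin{equation}\label{eq:step}
(H*U_i)(y)\sim \frac{c\,y^{b+1}}{(b+1)\mu_i}.
\end{equation}

If $f=\chi$, or if $f=\varphi$ and $\theta<1$, then $H_0$ decays exponentially at both ends. So $H_r$ has degree $r-1$. If $f=\varphi$ and $\theta=1$, then $H_0$ has degree $0$ and $H_r$ has degree $r$. Now \eqref{eq:renb} follows from \eqref{eq:mix}, because $x^\theta(1+|\log x|)^r\le K(x^{(1-\eta)\theta}+x^{(1+\eta)\theta})$.

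For \eqref{eq:renl}, take $f=\varphi$. If $\theta=1$, then $H_0(y)\to1$. If $\theta<1$, the key renewal theorem gives $H_1(y)\to\mu_1^{-1}\int H_0=\omega(\theta)/\mu_1$. In both cases, repeated use of \eqref{eq:step} gives $H_r(y)\sim\omega(\theta)y^a/(a!\,\mu_1\cdots\mu_r)$. Apply dominated convergence in \eqref{eq:mix}.
\end{proof}

\section{The Exact Power}\label{sec:exp}

\subsection{Optimal Routes}

For a route $\gamma$, let $\theta(\gamma)$ be the least $\theta_j$ over its interior sites. Then
\begin{equation}\label{eq:p}
p:=\min_{j\ge1}\kappa_j\theta_j=\min_\gamma k(\gamma)\theta(\gamma).
\end{equation}
A route that attains the minimum is \emph{optimal}. There are finitely many optimal routes; let $Q$ bound their numbers of jumps.

An interior site $c$ of an optimal route $\gamma$ is \emph{active} on $\gamma$ if $\alpha_c=\theta(\gamma)$. An active site is visited only once, since deleting a loop at $c$ would contradict \eqref{eq:p}. The \emph{itinerary} of $\gamma$ is the ordered list $\sigma=(c_1,\dots,c_r)$ of its active sites. It can be empty only if $\theta(\gamma)=1$. The itinerary determines $\theta=\theta(\gamma)$ and $k=k(\gamma)=p/\theta$. Define
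\begin{equation}\label{eq:q}
q(\sigma)=\begin{cases}r-1&\theta<1,\\ r&\theta=1,\end{cases}\qquad\qquad q=\max_\sigma q(\sigma).
\end{equation}

For an excursion $e$ along $\gamma$, let $n_i$ be the number of stays at $c_i$. Let $\beta$ be the vector of numbers of stays at the other interior positions, and $|\beta|$ its sum. In distribution,
\begin{equation}\label{eq:fact}
w(e)=\eps^k\,\Xi_\beta\,\Pi_1(n_1)\cdots\Pi_r(n_r).
\end{equation}
The factors are independent, $\Pi_i$ is built from $Y_i=Z(c_i)$, and $\Xi_\beta$ collects the jumps and the inactive stays. By \eqref{eq:sub} and continuity, there are $\eta>0$ and $\rho<1$ with
\begin{equation}\label{eq:Xi}
[\Xi_\beta]\le K\rho^{|\beta|}.
\end{equation}

\subsection{Upper and Lower Bounds}

\begin{lem}\label{lem:single}
In the following sums, all excursions begin at step $1$.
\begin{enumerate}
\item[(a)] The sum of $\E\varphi(w(e))$ over excursions along non-optimal routes is $o(\eps^p)$.
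\item[(b)] The sum of $\E\varphi(w(e))$ over excursions along a given optimal route, with given $\beta$, is at most $K\rho^{|\beta|}\eps^pL^{q(\sigma)}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:long}, the routes with more than a sufficiently large fixed number of jumps contribute $O(\eps^{p+1})$ in total. For any one route $\gamma$ and any $s<\theta(\gamma)$, summing geometric series gives
\begin{equation}\label{eq:one}
\sum_{e\text{ along }\gamma}\E\varphi(w(e))\le s^{-1}\sum_{e\text{ along }\gamma}\E\, w(e)^s\le K_s\,\eps^{sk(\gamma)} .
\end{equation}
If $\gamma$ is not optimal, we can choose $s$ with $sk(\gamma)>p$. This proves (a). For $r\ge1$, part (b) follows from \eqref{eq:fact}, \eqref{eq:Xi} and \eqref{eq:renb}. For $r=0$, use $\varphi(x)\le x$.
\end{proof}

\begin{thm}\label{thm:exp}
As $\eps\downarrow0$, we have $\Lambda(\eps)=O(\eps^pL^q)$ and $\log\Lambda(\eps)/\log\eps\to p$.
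\end{thm}

\begin{proof}
By \eqref{eq:gas}, $\log\cZ_N\le\sum_{I(e)\subset[1,N]}\varphi(w(e))$. So the upper bound follows from Lemmas \ref{lem:00} and \ref{lem:single}.

By Lemma \ref{lem:00}, $\Lambda(\eps)\ge|I(e)|^{-1}\E\varphi(w(e))$ for every excursion $e$. Take an optimal route. If $\theta=1$, the excursion with no stays gives $\Lambda(\eps)\ge\eps^p/K$. If $\theta<1$, fix $\zeta>0$ and an active site $c$. Let $e$ make $n=\lceil(1+\zeta)kL/m_c\rceil$ stays at $c$ and none elsewhere. Then $w(e)=\eps^k\Xi\,\Pi(n)$, where $\Xi$ is not almost surely zero and its law does not depend on $\eps$.

Under the law tilted by $\Pi(n)^\theta$, the law of large numbers shows that
\[
(1+\zeta/2)kL\le\log\Pi(n)\le(1+2\zeta)kL
\]
with probability tending to $1$. Under the original law, this event therefore has probability at least $\frac12\eps^{(1+2\zeta)k\theta}$. Hence, for small $\eps$,
\begin{equation}\label{eq:cramer}
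\E\varphi\big(\eps^k\Xi\,\Pi(n)\big)\ge\eps^{(1+3\zeta)k\theta}.
\end{equation}
Since $|I(e)|=O(L)$ and $\zeta$ is arbitrary, the proof is complete.
\end{proof}

\section{Exact Asymptotics}\label{sec:exact}

Call a site \emph{critical} if it is active on some optimal route. In this section we assume:
\begin{enumerate}
\item[(N1)] if $c$ is critical and $\alpha_c<1$, then $Z(c)>0$ almost surely and $\log Z(c)$ is non-arithmetic;
\item[(N2)] if $c\ne c'$ are critical, then $\P[Z(c)^{\alpha_c}\ne Z(c')^{\alpha_{c'}}]>0$.
\end{enumerate}
The second condition is used through the following inequality.

\begin{lem}\label{lem:cs}
Let $i$ and $j$ be sites on optimal routes $\gamma$ and $\gamma'$, with $\theta=\theta(\gamma)$ and $\theta'=\theta(\gamma')$. Then $\E[Z(i)^{\theta/2}Z(j)^{\theta'/2}]<1$, unless $i=j=0$, or $i=j$ is active on both routes.
\end{lem}

\begin{proof}
By Cauchy--Schwarz, the expectation is at most $(\E Z(i)^\theta\,\E Z(j)^{\theta'})^{1/2}\le1$. By \eqref{eq:sub}, equality forces each of $i,j$ to be either $0$ or active on its route. It also forces $Z(i)^\theta=Z(j)^{\theta'}$ almost surely. An active site does not have $Z\equiv1$, so the claim follows from (N2).
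\end{proof}

\subsection{Links and Their Tail Chains}

Fix an itinerary $\sigma=(c_1,\dots,c_r)$ with exponent $\theta$, and put $c_0=c_{r+1}=0$. Let $(c,c')=(c_i,c_{i+1})$. Among the walks from $c$ to $c'$ with at least one edge and with interior avoiding $0$, consider those of least cost. Call such a walk a \emph{link} if all its interior sites have $\alpha_j>\theta$. Write $\cL(c,c')$ for the set of links.

By \eqref{eq:p}, no segment of an optimal route between $c_i$ and $c_{i+1}$ can be replaced by a cheaper one. So the optimal routes with itinerary $\sigma$ are exactly the concatenations of links from $\cL(c_0,c_1),\dots,\cL(c_r,c_{r+1})$.

We attach a \emph{transfer constant} $J(c,c')$ to each consecutive pair. If $\theta=1$, set
\begin{equation}\label{eq:J1}
J(c,c')=\sum_{\lambda\in\cL(c,c')}\ \prod_{(i,j)\text{ edge of }\lambda}\E A(i,j)\prod_{j\text{ interior to }\lambda}\frac1{1-\E Z(j)} .
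\end{equation}

Now let $\theta<1$, so that $c\ne c'$. Let $F_t$ be the matrix, indexed by the sites on links in $\cL(c,c')$, with diagonal entries $Z_t(j)$, entries $A_t(i,j)$ on the edges of these links, and zeros elsewhere. Along each such edge, the least cost from $c$ increases by exactly $k(i,j)$. Hence every walk from $c$ to $c'$ along these edges is a link. Therefore
\[
T_n(c,c')=(F_1\cdots F_n)(c,c')
\]
is the total weight, without its power of $\eps$, of the $n$-step trajectories from $c$ to $c'$ that follow a link.

Let $\P^c$ be the law under which the pairs $(Z_t,A_t)$ are independent, each with density $Z_t(c)^\theta$ relative to its original law. The \emph{tail chain} is the Markov chain of row vectors
\[
\Theta_t=\Theta_{t-1}F_t/Z_t(c)\qquad\text{under }\P^c,
\]
started from the unit vector at $c$. It records the colonies downstream of $c$, relative to the colony at $c$, while the latter is growing to an extreme size. With expectation under the original law, put
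\[
\Psi(x)=\E\big[(xF_1)(c')^\theta-\big(x(c')Z_1(c')\big)^\theta\big].
\]

\begin{prop}\label{prop:J}
Let $\theta<1$. The chain $\Theta_t$ converges in law to a finite vector $\Theta$, and
\begin{equation}\label{eq:J}
\lim_{n\to\infty}\frac1n\E\, T_n(c,c')^\theta=J(c,c'):=\E^c\Psi(\Theta)\in(0,\infty).
\end{equation}
\end{prop}

\begin{proof}
We have $\Theta_t(c)=1$. For $j\ne c$, the variable $\Theta_t(j)$ has the law of a sum over the trajectories that reach $j$ at time $0$ and leave $c$ during the last $t$ steps. In this sum, the factor at each step $u$ is divided by $Z_u(c)$. These sums increase with $t$ to a limit $\Theta$.

If $j\ne c'$, every stay after leaving $c$ is at a site $i$ with $\E^c(Z(i)/Z(c))^\theta=\E Z(i)^\theta<1$. So $\E^c\Theta(j)^\theta<\infty$. For every site $i\ne c$ on a link, Lemma \ref{lem:cs} gives
\[
\E^c\big(Z(i)/Z(c)\big)^{\theta/2}=\E\big(Z(i)Z(c)\big)^{\theta/2}<1 .
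\]
So $\E^c\Theta(c')^{\theta/2}<\infty$, and $\Theta$ is finite.

Since $\E Z(c')^\theta=1$ and $\Psi$ is homogeneous of degree $\theta$,
\[
\E\, T_t(c,c')^\theta-\E\, T_{t-1}(c,c')^\theta=\E^c\Psi(\Theta_{t-1}).
\]
The function $\Psi$ is continuous, and $0\le\Psi(x)\le K\sum_{j\ne c'}x(j)^\theta$. By dominated convergence, the increments tend to $\E^c\Psi(\Theta)<\infty$. This limit is positive, because $\Psi(x)>0$ whenever $x(j)>0$ for a site $j$ that immediately precedes $c'$ on a link.
\end{proof}

\subsection{The Limit Theorem}

\begin{thm}\label{thm:main}
Assume \textup{(N1)} and \textup{(N2)}, and let $p$ and $q$ be as in \eqref{eq:p} and \eqref{eq:q}. Then, as $\eps\downarrow0$,
\[
\Lambda(\eps)\sim C\,\eps^p\Big(\log\frac1\eps\Big)^q,
\]
where
\begin{equation}\label{eq:C}
C=\sum_{\sigma:\,q(\sigma)=q}\omega(\theta)\,\frac{k^q}{q!}\;\frac{J(0,c_1)J(c_1,c_2)\cdots J(c_r,0)}{m_{c_1}\cdots m_{c_r}}\in(0,\infty).
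\end{equation}
The sum runs over itineraries $\sigma=(c_1,\dots,c_r)$, each with its own $\theta$ and $k=p/\theta$. For the empty itinerary, the last fraction is read as $J(0,0)$.
\end{thm}

\begin{proof}
Excursions that differ only slightly are large at the same time, so we group them before applying Lemma \ref{lem:harris}. Fix an integer $n$ and divide time into blocks of $n$ steps. We let $\eps\downarrow0$ first and $n\to\infty$ afterwards. Constants $K$ do not depend on $n$, but $o(\cdot)$ terms may.

\smallskip
\emph{Step 1: bundles.}
Consider an excursion along an optimal route with $\theta<1$ and itinerary $\sigma$. For $0\le i\le r$, its $i$th \emph{crossing} is the interval of steps from the jump out of $c_i$ to the jump into $c_{i+1}$, inclusive. Call the excursion \emph{well placed} if each crossing lies within one block and these blocks $b_0<\dots<b_r$ are distinct. The well placed excursions with given $\sigma$ and given $b_0,\dots,b_r$ form a \emph{bundle}. Its \emph{span} is the union of all blocks from $b_0$ to $b_r$. Each excursion $e$ along an optimal route with $\theta=1$ forms a bundle by itself, with span $I(e)$. Let $W_g$ be the total weight of a bundle $g$.

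Two excursions in the same bundle overlap, since both contain the last step of $b_0$. So a family in \eqref{eq:gas} uses each bundle at most once. For $N$ a multiple of $n$, it follows that
\[
\cZ_N\le\prod_g(1+W_g)\prod_{e\text{ in no bundle}}(1+w(e)),
\]
with both products restricted to $[1,N]$. In the other direction, choosing one excursion from each of several bundles with disjoint spans always gives an admissible family. So $\log\cZ_N$ is bounded below by Lemma \ref{lem:harris}, with two bundles adjacent when their spans meet.

Write $\sum^*$ for $1/n$ times a sum over one representative of each class modulo time shifts by multiples of $n$. Taking expectations, dividing by $N$ and letting $N\to\infty$, we obtain
\begin{equation}\label{eq:sand}
S_1-S_3\le\Lambda(\eps)\le S_1+S_2,
\end{equation}
where
\[
S_1=\ssum_g\E\varphi(W_g),\qquad S_2=\ssum_{e\text{ in no bundle}}\E\varphi(w(e)),\qquad S_3=\ssum_{\{e,e'\}}\E\psi(w(e),w(e')).
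\]
In $S_3$, the excursions $e$ and $e'$ belong to distinct bundles whose spans meet. Here we used the subadditivity of $\psi$.

\smallskip
\emph{Step 2: the main term.}
Let $\sigma$ have $\theta<1$. The weight of a bundle with itinerary $\sigma$ is $\eps^k$ times a product of independent factors. Block $b_i$ contributes a copy of $T_n(c_i,c_{i+1})$. Each block strictly between $b_{i-1}$ and $b_i$ contributes a product $Y_i$ of $n$ copies of $Z(c_i)$.

Apply Lemma \ref{lem:ren} with $\Xi$ the product of the $r+1$ factors $T_n$, and with $\mu_i=nm_{c_i}$. The law of $\log Y_1$ is non-arithmetic, being a convolution power of a non-arithmetic law. So the contribution of $\sigma$ to $S_1$ is
\[
\eps^p(kL)^{r-1}\bigg[\frac{\omega(\theta)}{(r-1)!\,m_{c_1}\cdots m_{c_r}}\prod_{i=0}^r\frac{\E\, T_n(c_i,c_{i+1})^\theta}{n}+o(1)\bigg].
\]

Next let $\sigma$ have $\theta=1$. Apply \eqref{eq:renl} to \eqref{eq:fact}, or use $\varphi(x)\sim x$ if $r=0$. Then sum over $\beta$, with Lemma \ref{lem:single}(b) as the dominating bound. By \eqref{eq:J1}, the sum of $\E\Xi_\beta$ over $\beta$ and over the routes with itinerary $\sigma$ is $\prod_iJ(c_i,c_{i+1})$. So the contribution of $\sigma$ is asymptotic to
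\[
\frac{\eps^p(kL)^r}{r!\,m_{c_1}\cdots m_{c_r}}\prod_{i=0}^rJ(c_i,c_{i+1}).
\]
Combining the two cases and using Proposition \ref{prop:J},
\begin{equation}\label{eq:S1}
\lim_{n\to\infty}\ \lim_{\eps\downarrow0}\ \frac{S_1}{\eps^pL^q}=C .
\end{equation}

\smallskip
\emph{Step 3: excursions in no bundle.}
Non-optimal routes contribute $o(\eps^p)$ to $S_2$, by Lemma \ref{lem:single}(a). Consider an optimal route with $\theta<1$. The crossings of an excursion have total length at most $|\beta|+Q$. So at most $|\beta|+Q$ out of $n$ consecutive time shifts make some crossing meet two blocks. By Lemma \ref{lem:single}(b), such excursions contribute at most
\[
\sum_\beta\frac{|\beta|+Q}{n}\,K\rho^{|\beta|}\eps^pL^q\le\frac Kn\,\eps^pL^q .
\]

Any other excursion that is not well placed has two crossings in one block, and hence some $n_i\le n$. Fix this $n_i$ and absorb $\Pi_i(n_i)$ into $\Xi_\beta$. If $r\ge2$, then \eqref{eq:renb} bounds the contribution by $O(\eps^pL^{r-2})$. If $r=1$, use $\varphi(x)\le x^s/s$ with $s$ slightly larger than $\theta$ to get $o(\eps^p)$. Altogether,
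\begin{equation}\label{eq:S2}
S_2\le(K/n+o(1))\,\eps^pL^q .
\end{equation}

\smallskip
\emph{Step 4: pairs.}
Take a pair $e,e'$ that appears in $S_3$, along routes with exponents $\theta,\theta'$ and costs $k,k'$. Extend both excursions by stays at $0$ to the smallest interval containing $I(e)\cup I(e')$. The steps of this interval are of four kinds:
\begin{itemize}
\item \emph{jump steps}, at which at least one of the two jumps;
\item \emph{idle steps}, at which both stay at $0$;
\item \emph{joint steps}, at which both stay at the same site and that site is active on both routes;
\item \emph{split steps}, which are all the others.
\end{itemize}
There are at most $2Q$ jump steps. There are at most $2n$ idle steps, and none if $e$ and $e'$ overlap. Let $D$ be the number of split steps.

By Lemma \ref{lem:cs} and continuity, there are $\eta\in(0,1\wedge(s_0-1))$ and $\rho<1$ such that the sites $i,j$ occupied at any split step satisfy
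\begin{equation}\label{eq:split}
\E\big[Z(i)^{\lambda\theta/2}Z(j)^{\lambda\theta'/2}\big]\le\rho\qquad\text{for }|\lambda-1|\le\eta .
\end{equation}
The corresponding moments at jump steps are finite, by Cauchy--Schwarz.

Suppose first that there is no joint step. Take $\lambda=1+\eta$ and use the second bound in \eqref{eq:psi}. Since $k\theta=k'\theta'=p$,
\[
\E\psi(w(e),w(e'))\le K\,\E\big[w(e)^{\lambda\theta/2}w(e')^{\lambda\theta'/2}\big]\le K\rho^D\eps^{(1+\eta)p}.
\]
Up to time shifts, a pair is determined by its routes and the times of its jumps. So there are at most $K(D+n)^{2Q}$ such pairs for each $D$, and they contribute $o(\eps^p)$.

Now suppose there is a joint step. Then $\theta=\theta'$ and $k=k'$. The joint steps form $v\ge1$ intervals, one for each of $v$ common active sites. Let their lengths be $n_1,\dots,n_v$. Delete these intervals, keeping a record of their sites, and call what remains the \emph{skeleton}. The skeleton and $n_1,\dots,n_v$ determine the pair up to a time shift. There are at most $K(1+D)^{2Q}$ skeletons with $D$ split steps. In distribution,
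\[
\sqrt{w(e)w(e')}=\eps^k\,\Xi\,\Pi_1(n_1)\cdots\Pi_v(n_v),
\]
with independent factors. The law of $\Xi$ depends only on the skeleton, and $[\Xi]\le K\rho^D$ by \eqref{eq:split}. By the first bound in \eqref{eq:psi} and the bound on $G_\chi$ in \eqref{eq:renb},
\begin{equation}\label{eq:skel}
\sum_{n_1,\dots,n_v}\E\psi(w(e),w(e'))\le K\rho^D\eps^pL^{v-1}.
\end{equation}
Hence the skeletons with $v\le q$ contribute $O(\eps^pL^{q-1})$.

By \eqref{eq:q}, the only remaining possibility is that $\theta<1$ and both routes have exactly $v=q+1$ active sites. The joint intervals then force the two itineraries to be equal. Removing the joint intervals leaves $v+1$ intervals of total length at most $D+2Q$, and the $i$th of these contains the $i$th crossing of both $e$ and $e'$. Since $e$ and $e'$ lie in different bundles, one of these intervals must meet two blocks. This happens for at most $D+2Q$ out of $n$ consecutive time shifts. By \eqref{eq:skel}, these pairs contribute at most
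\[
\sum_{D\ge0}\frac{D+2Q}{n}\,K(1+D)^{2Q}\rho^D\eps^pL^q\le\frac Kn\,\eps^pL^q .
\]
Thus $S_3\le(K/n+o(1))\eps^pL^q$. Together with \eqref{eq:sand}, \eqref{eq:S1} and \eqref{eq:S2}, this proves the theorem.
\end{proof}

\subsection{Examples}

For two sites with $\alpha_1<1$, Theorem \ref{thm:main} gives $p=2\alpha_1$ and $q=0$, in agreement with \cite{DH,GGG}. Larger networks show behaviour that two sites cannot. In the first two examples all costs are $1$, and $A(i,j)=1$ on the edges.

\begin{exa}
Take the directed ring $0\to1\to\dots\to d\to0$. Let $Z(1),\dots,Z(d)$ be independent and lognormal, with a common law and a root $\alpha\le1$. There is one route, and all $d$ sites are active on it. If $\alpha<1$, then
\[
\Lambda(\eps)\sim C\eps^{(d+1)\alpha}L^{d-1}.
\]
So every integer power of the logarithm occurs. If $\alpha=1$, all transfer constants equal $1$, and with $m=\E[Z(1)\log Z(1)]$,
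\[
\Lambda(\eps)\sim\frac{\eps^{d+1}}{d!}\Big(\frac{(d+1)L}{m}\Big)^d. \qquad\qed
\]
\end{exa}

\begin{exa}
Take the line $0\leftrightarrow1\leftrightarrow2$, with $Z(1)$ and $Z(2)$ independent and lognormal. Then $p=\min(2\theta_1,4\theta_2)$ and, if $\alpha_1<1$, $q=0$. The distant site governs the gain when $2\theta_2<\theta_1$. If $\alpha_1=2\alpha_2<1$, the itineraries $(1)$ and $(2)$ both enter \eqref{eq:C}, with different values of $\theta$. \qed
\end{exa}

General costs bring in spin systems at strong coupling.

\begin{exa}
Consider the Ising model on a strip of width $W\ge2$, with free boundaries, weight $\eps$ for each broken bond, and independent Gaussian fields $h$. Suppose $\E e^{-2\alpha h}=1$ for some $\alpha\in(0,1)$. The sites are the spin configurations of a column, and site $0$ is the all-plus column. The cost of a jump is the number of broken bonds that it creates. The all-minus column has root $\alpha$ and $\kappa=2W$. A mixed column has $Z=0$, because repeating it is a jump of positive cost. The cheapest route flips one boundary spin and costs $3$. Hence the pressure per column exceeds that of the all-plus state by an amount asymptotic to $C\eps^{\min(2W\alpha,\,3)}$. \qed
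\end{exa}

\subsection{Counter-examples}

Some condition like (N1) is needed. Derrida and Hilhorst \cite{DH} solved a two-site example with an arithmetic law, in which the amplitude is a non-constant periodic function of $\log\eps$. Condition (N2) cannot be dropped either.

\begin{exa}\label{ex:same}
Take the ring $0\to1\to2\to0$ with unit costs. Let $Z(1)=Z(2)=A(1,2)=Y$, where $Y$ is lognormal with root $\alpha<1$, and let $A(0,1)=A(2,0)=1$. Then $p=3\alpha$ and $q=1$. A given interval of length $n+2$ carries $n$ excursions, each of weight $\eps^3\Pi(n)$. They overlap, so as in Step 1 above,
\[
\Lambda(\eps)\le\sum_n\E\varphi\big(\eps^3n\Pi(n)\big).
\]
By \eqref{eq:renb}, the terms with $n\le bL$ add up to $O((\eps^3L)^\alpha)$. For large $b$ the other terms add up to $O(\eps^p)$, because $\E Y^{\alpha/2}<1$. Thus $\Lambda(\eps)=O(\eps^pL^\alpha)=o(\eps^pL^q)$. \qed
\end{exa}

\section{Relation to the Steinsaltz and Tuljapurkar Model}\label{sec:ST}

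We now return to unnormalized growth factors and charge for migration, in the spirit of \cite{ST18a}. Let $(\xi_t,\Delta_t,B_t)$ be independent and identically distributed, and let $a(\eps)$ be the top Lyapunov exponent of the matrices
\[
\operatorname{diag}\big(e^{-\eps\Delta_t(j)}\xi_t(j)\big)+\eps B_t .
\]
Here $\xi(j)>0$, $\log\xi(0)$ is integrable, $\Delta$ is bounded, and $B\ge0$ has zero diagonal. Suppose that $Z=\xi/\xi(0)$ and $A=B/\xi(0)$ satisfy the assumptions of Section \ref{sec:back}, with unit costs.

\begin{cor}
As $\eps\downarrow0$,
\[
a(\eps)-a(0)=\Lambda(\eps)-\eps\,\E\Delta(0)+O(\eps^{p+1/2}).
\]
Suppose $\E\Delta(0)>0$. Then for all small $\eps$, $a(\eps)>a(0)$ if $p<1$, and $a(\eps)<a(0)$ if $p>1$. If $p=1$ and \textup{(N1)}, \textup{(N2)} hold, then $a(\eps)>a(0)$ when $q\ge1$ or $C>\E\Delta(0)$, and $a(\eps)<a(0)$ when $q=0$ and $C<\E\Delta(0)$.
\end{cor}

\begin{proof}
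Let $\Lambda(\eps,h)$ be the exponent \eqref{eq:M} after every entry except the $(0,0)$ entry is multiplied by $e^h$. It is nonnegative, nondecreasing and convex in $h$. Dividing each matrix by its $(0,0)$ entry shows that $a(\eps)-a(0)+\eps\E\Delta(0)$ lies between $\Lambda(\eps,-K\eps)$ and $\Lambda(\eps,K\eps)$.

By \eqref{eq:sub}, the power $p$ of the modified model tends to the original one as $h\downarrow0$. So Theorem \ref{thm:exp} provides $h_0>0$ with $\Lambda(\eps,h_0)=O(\eps^{p-1/2})$. By convexity,
\[
|\Lambda(\eps,\pm K\eps)-\Lambda(\eps)|\le\frac{K\eps}{h_0}\Lambda(\eps,h_0)=O(\eps^{p+1/2}).
\]
The remaining claims follow from Theorems \ref{thm:exp} and \ref{thm:main}.
\end{proof}

In the Gaussian case, let $\log Z(j)$ have mean $-\delta_j<0$ and variance $\tau_j^2$. Then
\[
p=\min_{j\ge1}\ \kappa_j\min\Big(1,\frac{2\delta_j}{\tau_j^2}\Big).
\]
Condition (N1) is automatic, and (N2) holds if no two of the variables $\log Z(j)$ are perfectly correlated. The correlations among these variables do not affect $p$ or $q$. They enter only through the transfer constants.

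\section{Sites with Stage Structure}\label{sec:stage}

Suppose now that each site carries finitely many stages, so that $Z_t(j)$ and $A_t(i,j)$ in \eqref{eq:M} are matrix blocks. We keep $A(0,0)=0$, and we define edges, routes and $\kappa_j$ as before. The other assumptions are replaced by the following.
\begin{itemize}
\item Each $Z(j)$, including $Z(0)$, has positive entries, and the ratio of its largest to its smallest entry is bounded by a constant, as in \cite{FK}.
\item Each $\log\|Z(j)\|$ is integrable, as are $\|Z(j)\|/\|Z(0)\|$ and $\|A(i,j)\|/\|Z(0)\|$.
\item The top Lyapunov exponent of $Z(0)$ exceeds that of every other $Z(j)$.
\end{itemize}

The entries of any nonempty product $\Pi$ of blocks $Z_t(j)$ have uniformly bounded ratios. So there is $b\ge1$ such that, for all nonnegative $X$ and $X'$,
\begin{equation}\label{eq:FK}
\|X\Pi X'\|\ge b^{-1}\|X\|\,\|\Pi\|\,\|X'\| ,
\end{equation}
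and the same holds with $X$ or $X'$ omitted. Put
\[
R_j(n)=\frac{\|Z_1(j)\cdots Z_n(j)\|}{\|Z_1(0)\cdots Z_n(0)\|},\qquad P_j(s)=\lim_{n\to\infty}\frac1n\log\E R_j(n)^s\quad(0\le s\le1).
\]
The limit exists because, by \eqref{eq:FK}, $R_j$ is multiplicative over adjacent time intervals up to a factor $b^{\pm1}$. The function $P_j$ is convex and vanishes at $0$. It is negative for small $s>0$, since $\E\log(bR_j(n))<0$ for large $n$. Define
\[
\theta_j=\sup\{s\in(0,1]:P_j(s)<0\},\qquad p=\min_{j\ge1}\kappa_j\theta_j .
\]

\begin{thm}
Under these assumptions, $\Lambda(\eps)-\Lambda(0)=\eps^{p+o(1)}$ as $\eps\downarrow0$.
\end{thm}

\begin{proof}
The norm is additive over trajectories. We compare the norm of the product along a trajectory with $\|Z_1(0)\cdots Z_N(0)\|$, whose growth rate is $\Lambda(0)$.

For the upper bound, cut both products before and after every jump. Use submultiplicativity for the trajectory and \eqref{eq:FK} for the reference product. The ratio is then at most $b$ times a scalar weight $w^+$, formed as follows. A jump has factor $b^2\eps^{k(i,j)}\|A_t(i,j)\|/\|Z_t(0)\|$. A maximal run of $n$ stays at $j\ge1$ has as its factor a copy of $R_j(n)$. Stays at $0$ have factor $1$.

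These factors are independent, and $\sum_n\E R_j(n)^s<\infty$ for $0<s<\theta_j$. So \eqref{eq:long}, \eqref{eq:one} and the proof of Lemma \ref{lem:00} apply to $w^+$. For every $\zeta>0$, summing over the excursions that begin at step $1$ gives
\[
\Lambda(\eps)-\Lambda(0)\le\sum_e\E\varphi(w^+(e))=O(\eps^{p-\zeta}).
\]

For the lower bound, fix $j$ with $\kappa_j\theta_j=p$ and a route through $j$ of cost $\kappa_j$. Consider the trajectory that starts with one stay at $0$, follows this route, makes $n\ell$ stays at $j$, and makes one stay after every other jump. Let $N'$ be its duration. Divide time into periods of length $N'$. In each period, either follow this trajectory or stay at $0$ throughout.

Cut the products at the jumps, and cut each long stay at $j$ into $n$ pieces of length $\ell$. Use \eqref{eq:FK} for the trajectory and submultiplicativity for the reference product. The runs at $0$ cancel, up to one factor $b$ each. So the ratio is at least $b^{-1}$ times the product, over the periods in which the route is followed, of independent copies of
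\[
w^-=\eps^{\kappa_j}\,\Xi\,\Pi(n).
\]
Here $\Pi(n)$ is a product of $n$ copies of $Y=R_j(\ell)/b$. The variable $\Xi$ is independent of $\Pi(n)$, is not almost surely zero, and has a law that does not depend on $n$ or $\eps$. Summing over all choices of periods gives
\[
\Lambda(\eps)-\Lambda(0)\ge\E\varphi(w^-)/N' .
\]

If $\theta_j=1$, take $n=\ell=1$. Otherwise fix $s\in(\theta_j,1)$, so that $P_j(s)>0$ by convexity. For large $\ell$ we have $\E\log Y<0$ and $\E Y^s>1$. Hence $\E Y^\alpha=1$ for some $\alpha\in(0,s)$. The argument for \eqref{eq:cramer} then gives $\E\varphi(w^-)\ge\eps^{\kappa_js}$ for small $\eps$, with $n=O(L)$. Let $s\downarrow\theta_j$.
\end{proof}

\section{Conclusions and Future Directions}

When one site is best on average, the gain from rare migration is governed by finitely many round trips. The power of $\eps$ depends only on their costs and on the roots $\alpha_j$. The power of the logarithm counts the active sites along them. The amplitude is a sum of products of transfer constants, and each constant is an expectation for a single tail chain, so it can be estimated without simulating rare events.

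Several questions remain. When (N2) fails, Theorem \ref{thm:exp} still gives the power, but Example \ref{ex:same} suggests that fractional powers of the logarithm appear, and we have not determined them. For sites with stage structure we have found the power but not the amplitude, which presumably requires Markov renewal theory. The same tool should allow environments that are correlated in time. Finally, $p$ tends to $0$ as a second site approaches the best one, and it would be useful to describe the crossover to the $1/\log(1/\eps)$ regime of \cite{ST18b} on a general network.

\end{document}
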